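\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Mean-field and Semiclassical Limit without Sign Conditions]{On the mean-field and semiclassical limit from quantum $N$-body dynamics without sign conditions}
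\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Euler--Poisson equation with pressure from the dynamics of $N$ bosons with a $\delta$-type potential $N^{3\beta}V(N^\beta x)$, $\beta\in(0,1)$, and a Coulomb potential of either sign. The profile $V$ is any bounded, even, compactly supported function with positive integral. In particular, the gas may be self-gravitating and may be unstable against collapse. For $\hbar=N^{-\alpha}$ the limit holds if $0<\alpha<\min\{(1-\beta)/2,\beta/4\}$. The mass and momentum densities converge strongly if $V$ is nonnegative or superstable, and for every smooth $V$ if the data are smooth and factorized. In general, they do so after a component of vanishing probability is removed from the state. The main ingredient is a tunnelling estimate which keeps the dynamics away from the configurations where the modulated energy loses coercivity.
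\end{abstract}
\keywords{Mean-field Limit, Semiclassical Limit, Euler--Poisson Equation, Attractive Interactions, Metastability, Modulated Energy.}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Problems}
A quantum gas obeys a linear equation in a very large number of variables, while its motion on large scales is modelled by the nonlinear equations of fluid mechanics. We study the passage between these descriptions for $N$ bosons in $\R^3$, governed by
\begin{equation}\label{eq:schr}
i\hbar\partial_t\psi=H\psi,\qquad
H=-\frac{\hbar^2}{2}\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{j<k}(V_N+\kappa V_c)(x_j-x_k).
\end{equation}
Here $V_N(x)=N^{3\beta}V(N^\beta x)$ and $V_c(x)=|x|^{-1}$. The quantum mass and momentum densities are
\[
\vr_\psi=\int|\psi|^2dx_2\cdots dx_N,\qquad
J_\psi=\hbar\int\operatorname{Im}(\overline\psi\,\nabla_{x_1}\psi)\,dx_2\cdots dx_N.
\]
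As $N\to\infty$ and $\hbar\to0$, they should approach $\rho$ and $\rho u$, where
\begin{equation}\label{eq:EP}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_tu+u\cdot\nabla u+\nabla(b_0\rho+\kappa V_c*\rho)=0,
\end{cases}
\qquad b_0=\int V.
\end{equation}

At fixed $\hbar$, Erd\H os, Schlein and Yau \cite{ESY} derived the cubic nonlinear Schr\"odinger equation for $V\geq0$. An attractive part of $V$ is a serious obstacle, because a few particles may cluster and release a large amount of energy. Pickl \cite{Pi} and Chong \cite{Ch} treated such potentials for values of $\beta$ below $1/3$. Jeblick and Pickl \cite{JP} reached $\beta=1$ for a class of potentials with a repulsive core, for which the Hamiltonian is stable.

For the joint limit, Golse and Paul \cite{GP} obtained the pressureless system from the repulsive Coulomb potential, using Serfaty's inequality \cite{Se}. Chen, Shen, Wu and Zhang \cite{CSWZ} obtained the compressible Euler equation from a repulsive $\delta$-type potential, with $N$ doubly exponentially large in a power of $1/\hbar$. Chong, Shen and Zhang \cite{ChSZ} treated repulsive potentials with $\beta\geq1$, again without a polynomial relation between $N$ and $\hbar$.

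The closest result to ours is that of Chen, Shen and Zhang \cite[Theorem 1.1]{CSZ}. They take $\beta\in(0,1)$, $\kappa\geq0$, and a smooth, radial, compactly supported $V\geq0$. They assume that $\n{(H/N+1)\psi(0)}\leq E_0$ and that
\begin{equation}\label{eq:old}
r_{\rm CSZ}=N^{\beta-1}\hbar^{-6}+N^{-\beta/3}\hbar^{-4}+N^{-1/10}\hbar^{-4}\to0.
\end{equation}
They then prove $\n{\vr_\psi-\rho}_{L^2}^2+\n{J_\psi-\rho u}_{L^1}^2\lesssim\cM(0)+r_{\rm CSZ}+\hbar^2$, where $\cM(0)$ is the initial modulated energy. This leaves three questions.
\begin{enumerate}
\item The fluid sees $V$ only through $b_0$, and its sound speed is $\sqrt{b_0\rho}$. Is $b_0>0$ enough? If $V$ is continuous and $V(0)<0$, then $\inf\operatorname{spec}H\leq-cN^{1+3\beta}$, so conservation of energy gives no useful bound.
\item Does the limit hold for $\kappa<0$, when \eqref{eq:EP} describes a gaseous star? The Coulomb part of the modulated energy then has the wrong sign, and the natural solutions have a free boundary.
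\item Which restrictions on $(N,\hbar)$ and on the energy of the data are needed?
\end{enumerate}
We address these questions together.

\subsection{Statement of the Main Theorem}
We use a class of fluid solutions which admits a vacuum boundary.

\begin{definition}\label{def:reg}
A \emph{regular solution} of \eqref{eq:EP} on $[0,T_0]$ is a pair $(\rho,u)$ of bounded Lipschitz functions on $[0,T_0]\times\R^3$ with $\rho\geq0$, $\int\rho=1$, $u\in L^\infty_t(L^2\cap W^{2,\infty})_x$ and $\partial_t\rho+\dv(\rho u)=0$. We also require a bounded Lipschitz function $q\geq0$ with $q\rho=0$ such that, almost everywhere,
\begin{equation}\label{eq:q}
|\partial_tq+u\cdot\nabla q|+|\mathcal R|^2\leq Cq,\qquad
\mathcal R:=\partial_tu+u\cdot\nabla u+\nabla(b_0\rho-q+\kappa V_c*\rho).
\end{equation}
\end{definition}

The solutions in \cite{CSZ} are regular with $q=0$. For $\kappa<0$, the Lane--Emden star
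\[
\rho=c|x|^{-1}\sin(k|x|)1_{\{|x|<\pi/k\}},\qquad u=0,\qquad k^2=4\pi|\kappa|/b_0,
\]
is regular with $q=|\kappa|(k/\pi-1/|x|)_+$.

We measure the preparation of the data by the modulated energy of \cite{CSZ}, formed with $|V|$. With all functions taken at $t=0$, set
\begin{align*}
\cM(0)={}&\int|(-i\hbar\nabla_{x_1}-u(x_1))\psi|^2+\frac{N-1}{N}\int(|V_N|+V_c)(x_1-x_2)|\psi|^2\\
&+\int(\n{V}_{L^1}\rho+V_c*\rho)(\rho-2\vr_\psi)+2\int q\vr_\psi.
\end{align*}
Following Ruelle \cite{Ru}, we call $V$ \emph{superstable} if there are $A_0,B_0>0$ such that all finite configurations satisfy
\[
\sum_{1\leq i\neq j\leq n}V(x_i-x_j)\geq A_0\sum_Qn_Q^2-B_0n,
\]
where $n_Q$ is the number of points in the unit lattice cube $Q$.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)$ and $\kappa\in\R$. Let $V$ be real, even, bounded and compactly supported, with $b_0>0$, and let $(\rho,u)$ be a regular solution on $[0,T_0]$. There are $c_*,C_*>0$, depending only on these data, with the following property. Suppose that
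\begin{equation}\label{eq:range}
N^{\beta-1}\hbar^{-2}+N^{-\beta}\hbar^{-4}+\hbar\leq c_*,
\end{equation}
and, in the single case $\beta=2/3$, that $N^{\beta-1}\hbar^{-2}\leq(\log N)^{-2}$. Let $\psi$ solve \eqref{eq:schr} with symmetric normalized data in $H^1(\R^{3N})$, and assume that the (positive) number
\[
\ve:=\cM(0)+C_*(N^{\beta-1}\hbar^{-2}+\hbar^2)
\]
is at most $1$.

$(i)$ There is a symmetric normalized solution $\widetilde\psi$ of \eqref{eq:schr} such that $\n{\psi(t)-\widetilde\psi(t)}_{L^2}^2\lesssim\ve$ for all $t$, and
\begin{equation}\label{eq:strong}
\sup_{t\in[0,T_0]}\Big(\n{\vr_{\widetilde\psi}-\rho}_{L^2}^2+\n{J_{\widetilde\psi}-\rho u}_{L^1}^2\Big)\lesssim\ve.
\end{equation}
The solution $\psi$ itself satisfies
\begin{equation}\label{eq:weak}
\sup_{t\in[0,T_0]}\Big(\n{\vr_\psi-\rho}_{L^1+L^2}^2+\big\langle\psi,\min\{1,|-i\hbar\nabla_{x_1}-u(x_1)|^2\}\psi\big\rangle\Big)\lesssim\ve.
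\end{equation}

$(ii)$ Estimate \eqref{eq:strong} holds with $\widetilde\psi=\psi$ in each of the following cases:
\begin{enumerate}
\item[$(a)$] $V\geq0$;
\item[$(b)$] $V$ is superstable;
\item[$(c)$] $V$ is smooth, $N^{\beta-1}\hbar^{-2}+N^{-\beta}\hbar^{-4}\leq N^{-\gamma}$ for some $\gamma>0$, and $\psi(0)=\vp^{\otimes N}$ with $\n{\vp}_{L^\infty}+\n{(\hbar\nabla)^k\vp}_{L^2}\leq C_k$ for all $k$.
\end{enumerate}
In case $(c)$ the implicit constant also depends on $\gamma$ and on the $C_k$.
\end{theorem}

Case $(a)$ contains the theorem of \cite{CSZ}. The improvements are the following.
\begin{enumerate}
\item Both sign conditions are removed, and physical vacuum is allowed. Part $(i)$ and case $(c)$ need no stability of $V$ and no smallness of its attractive part.
\item For $\hbar=N^{-\alpha}$, the range $\alpha<\min\{\frac{1-\beta}6,\frac\beta{12},\frac1{40}\}$ becomes $\alpha<\min\{\frac{1-\beta}2,\frac\beta4\}$. The error \eqref{eq:old} becomes $N^{\beta-1}\hbar^{-2}$.
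\item The bound on $H^2$ is removed. For smooth WKB data $(\sqrt{\rho(0)}e^{iS/\hbar})^{\otimes N}$ with $u(0)=\nabla S$, one has $\cM(0)\lesssim\hbar^2$. If $V\geq0$, these data have $\n{H\psi/N}^2\gtrsim N^{3\beta-2}$ for $\beta>2/3$, so they were previously excluded in that range.
\end{enumerate}

The term $N^{-\beta}\hbar^{-4}$ in \eqref{eq:range} is optimal: if it diverges, small modulated energy no longer implies convergence in $L^2$ (Proposition \ref{prop:sharp}). The term $N^{\beta-1}\hbar^{-2}$ is the expansion parameter of the Born series. When it is of order one in a dilute gas, one expects a scattering length in place of $b_0$, as in \cite{ChSZ}; we do not prove this. We also leave open whether $\widetilde\psi=\psi$ is admissible for all $V$ and all data, and whether the logarithm at $\beta=2/3$ is needed.

\subsection{Outline of the Proof}
We retain the modulated energy framework of \cite{GP,CSZ} and replace its a priori estimates.

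\textbf{Step 1. Local energy estimates.} In Section \ref{sec:local} we bound a nonnegative interaction from below, with a weight, using a small fraction of the kinetic energy. We use Neumann boxes as in Lieb and Yngvason \cite{LY}, and complete a square in the interaction in the spirit of \cite{BFS}.

\textbf{Step 2. Removal of the signs.} In Section \ref{sec:func} we compare $V$ with a positive potential of the same integral. The difference is negligible except where the local density exceeds a small multiple of $\hbar^2N^{2\beta}$. We call such configurations crowded. The pressure absorbs the short-range Coulomb energy, an idea familiar from relative energy methods for fluids \cite{LT,CJ}. The long-range part is propagated separately. For relative energy at a physical vacuum boundary, compare \cite{LXZ}.

\textbf{Step 3. Metastability.} Crowding costs an energy of order $\hbar^4N^\beta$ per particle. In Section \ref{sec:meta} we add a penalty on crowded configurations, which makes the Hamiltonian stable. An Agmon estimate \cite{Ag} shows that its low spectral subspace hardly meets the penalty. This subspace is therefore almost invariant under the true dynamics. The same mechanism underlies the theory of shape resonances \cite{CDKS}.

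\textbf{Step 4. Strong convergence.} In Section \ref{sec:strong} we pass from coarse-grained densities to $L^2$ convergence by a covering argument of the type used in \cite{LS,LNP}. We then control the discarded component in cases $(a)$--$(c)$.

\smallskip
\textbf{Notation.} Put
\[
R=N^{-\beta},\qquad \la=\frac1{NR\hbar^2},\qquad E_*=\frac{\hbar^4}R,\qquad \rho_*=\frac{\hbar^2}{R^2},\qquad r=\la+\hbar^2.
\]
Then
\begin{equation}\label{eq:rel}
\frac1{NR^3}=\la\rho_*,\quad \frac{\hbar^2}{NR^2}=\la E_*,\quad \rho_*=\frac{E_*^2}{\hbar^6},\quad N\hbar^6=\frac{E_*}\la,\quad \la^2E_*=N^{3\beta-2}.
\end{equation}
Except in the appendix, we assume the hypotheses of Theorem \ref{thm:main} on $(N,\hbar)$, with $c_*$ chosen last. Constants do not depend on $N,\hbar,\psi$ or $t\in[0,T_0]$. We write $W_N=R^{-3}W(\cdot/R)$ and $\av{X}_\psi=\av{\psi,X\psi}$, and we denote the average of $f$ over a cube $Q$ by $(f)_Q$. Inequalities between operators are meant as forms on $H^1(\R^{3N})$.

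\section{The Time Evolution of the Modulated Energy}
Let $D_i=-i\hbar\nabla_{x_i}-u(t,x_i)$, and set
\[
K=\frac1N\sum_i|D_i|^2,\qquad K_0=-\frac{\hbar^2}N\sum_i\Delta_{x_i},\qquad \mu_N=\frac1N\sum_i\delta_{x_i},\qquad \nu=\mu_N-\rho.
\]
For an even kernel $W$ and a weight $F$, define the multiplication operators
\begin{align*}
\Omega_W[F]&=\frac1{N^2}\sum_{i\neq j}F(x_j)W_N(x_i-x_j),\\
\cF_W[F]&=\Omega_W[F]+\Big(\int W\Big)\Big(\int F\rho^2-2\int F\rho\,d\mu_N\Big).
\end{align*}
We omit the weight when $F=1$. Let also $\Omega_c=N^{-2}\sum_{i\neq j}V_c(x_i-x_j)$, $\cQ=2\int q\,d\mu_N$, and
\[
\cF_c=\iint_{x\neq y}V_c(x-y)\,d\nu\,d\nu,\qquad
\widetilde\cF_c=\iint_{x\neq y}(u(x)-u(y))\cdot\nabla V_c(x-y)\,d\nu\,d\nu.
\]
The modulated energy of \eqref{eq:schr} is $\cH=K+\cF_V+\kappa\cF_c+\cQ$. The next identity extends \cite[Proposition 2.2]{CSZ} to our setting.

\begin{proposition}\label{prop:evol}
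For a symmetric $H^1$ solution $\psi$, with densities $\vr$ and $J$, we have for almost every $t$
\begin{align}
\frac d{dt}\av{\cH}={}&-2\operatorname{Re}\sum_{j,k=1}^3\int\partial_ju^k(x_1)\,\overline{D_1^j\psi}\,D_1^k\psi-\frac{\hbar^2}2\int\nabla\dv u\cdot\nabla\vr\notag\\
&-2\int\mathcal R\cdot(J-\vr u)+2\int\vr\,(\partial_tq+u\cdot\nabla q)\label{eq:evol}\\
&-\av{\cF_V[\dv u]}-EP+\kappa\av{\widetilde\cF_c},\notag
\end{align}
where $EP=\frac{N-1}N\int V_N(x_1-x_2)(u(x_1)-u(x_2))\cdot\nabla_{x_1}|\psi|^2$.
\end{proposition}

\begin{proof}
Put $\Phi=V_c*\rho$ and $h=b_0\rho-q+\kappa\Phi$. Then
\[
\av{\cH}=\frac2N\av{H}-2\int u\cdot J+\int(|u|^2-2h)\vr+\n{\psi}^2\int(b_0\rho^2+\kappa\rho\Phi).
\]
The first term is conserved, and $\partial_t\vr+\dv J=0$. Let $\mathsf S=\hbar^2\operatorname{Re}\int\nabla_{x_1}\overline\psi\otimes\nabla_{x_1}\psi\,dx_2\cdots dx_N$. Commuting $H$ with the momentum tested against $u$ gives
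\begin{align*}
\frac d{dt}\int u\cdot J={}&\int\Big(\partial_tu\cdot J+\nabla u:\mathsf S+\frac{\hbar^2}4\nabla\dv u\cdot\nabla\vr\Big)+\frac12\av{\Omega_V[\dv u]}+\frac12EP\\
&-\frac{\kappa(N-1)}{2N}\av{(u(x_1)-u(x_2))\cdot\nabla V_c(x_1-x_2)}.
\end{align*}
No derivative of $V$ occurs. The commutator identity extends from test functions to $H^2$, the domain of $H$, and its time integral extends to $H^1$ by density.

Now expand $\mathsf S$ in terms of $D_1\psi$ and $u\psi$. The terms linear in $J-\vr u$ add up to $-2\int\mathcal R\cdot(J-\vr u)$. The remaining one-body terms linear in $\vr$ add up to $-2\int\vr(\partial_t+u\cdot\nabla)h$. The continuity equation gives
\begin{gather*}
(\partial_t+u\cdot\nabla)\rho=-\rho\dv u,\\
(\partial_t+u\cdot\nabla)\Phi(x)=\int(u(x)-u(y))\cdot\nabla V_c(x-y)\rho(y)\,dy,\\
\frac d{dt}\int(b_0\rho^2+\kappa\rho\Phi)=-b_0\int\rho^2\dv u+\kappa\int\rho\,(\partial_t+u\cdot\nabla)\Phi.
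\end{gather*}
Substitution yields \eqref{eq:evol}.
\end{proof}

\section{Local Energy Estimates for Nonnegative Potentials}\label{sec:local}
Fix the reference potential $\om(x)=e^{-|x|}/(8\pi)$. The local density at particle $i$, and its ratio to $\rho_*$, are
\[
n_i=\frac1N\sum_{j\neq i}\om_N(x_i-x_j),\qquad s_i=\frac{n_i}{\rho_*}=\la\sum_{j\neq i}\om\Big(\frac{x_i-x_j}R\Big).
\]
In this section $W$ is even, $0\leq W\leq C\om$, and $\int W=1$.

Let $U$ be a permutation invariant multiplication operator. To prove $\theta K+U\geq0$ on all of $H^1(\R^{3N})$, it suffices to prove $\theta\hbar^2\n{\nabla_{x_1}\Psi}^2+\av{U}_\Psi\geq0$ for real symmetric $\Psi$. Indeed, take $\Psi^2$ to be the symmetrization of $|\psi|^2$, and use the diamagnetic and Cauchy--Schwarz inequalities. All our lower bounds use $K$ only through $\nabla|\psi|$. They therefore hold without Bose symmetry, and also with $K_0$ in place of $K$.

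\begin{lemma}\label{lem:cell}
Let $Q$ be a cube of side $l\geq R$, let $n\geq2$, and let $\Psi\in H^1(Q^n)$ be real, symmetric and normalized. Let $\pi_i$ be the average over $x_i\in Q$, and put $\Psi'=(1-\pi_1\pi_2)\Psi$ and $d=\n{\nabla_{x_1}\Psi}$. For a Lipschitz function $1\leq F\leq3$, set
\[
w(x,y)=\tfrac12(F(x)+F(y))W_N(x-y),\qquad w_{ij}=w(x_i,x_j).
\]
There are $c_0,C>0$, depending only on $W$, such that for $0<\theta\leq1$ and $n\leq c_0\theta N\hbar^2l$,
\begin{align*}
\theta\hbar^2d^2+\frac{n-1}N\av{w_{12}}_\Psi\geq{}&\frac{n-1}N\av{w_{12}}_{\Psi'}\\
&+\frac{n-1}{Nl^3}\Big[(F)_Q-C\Big(\frac Rl+l^2\n{\nabla F}_\infty^2+\frac\la\theta\Big)\Big].
\end{align*}
\end{lemma}

\begin{proof}
Write $\pi_i^\perp=1-\pi_i$ and $v(x)=\int_Qw(x,y)\,dy$. The decay of $W$ gives
\[
(v)_Q\geq(F)_Q-CR/l,\qquad \big(|v-(F)_Q|^2\big)_Q\lesssim R/l+l^2\n{\nabla F}_\infty^2.
\]
By Poincar\'e's inequality, $\n{\pi_1^\perp\Psi}+\n{\Psi'}\lesssim ld$. We expand
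\begin{align*}
\av{w_{12}}_\Psi={}&\av{w_{12}}_{\Psi'}+l^{-3}(v)_Q(1-\n{\Psi'}^2)\\
&+4l^{-3}\av{\pi_1^\perp\pi_2\Psi,(v(x_1)-(F)_Q)\pi_1\pi_2\Psi}+2\av{\pi_1^\perp\pi_2^\perp\Psi,w_{12}\pi_1\pi_2\Psi}.
\end{align*}
The second and third terms together are at least
\[
l^{-3}\big[(F)_Q-C(R/l+l^2\n{\nabla F}_\infty^2)\big]-Cl^{-1}d^2.
\]

For the fourth term, let $G$ be the inverse of the Neumann operator $-\Delta$ on $Q$, set equal to zero on constants. Put $\Xi_j=\pi_j^\perp w_{1j}\pi_1\pi_j\Psi$. By symmetry, the term is at most $2d\,\n{G_1^{1/2}(n-1)^{-1}\sum_{j\geq2}\Xi_j}$ in absolute value. The Sobolev inequality gives
\[
\av{\Xi_2,G_1\Xi_2}\lesssim l^{-3}\n{W_N}_{6/5}^2\lesssim l^{-3}R^{-1}.
\]
For the off-diagonal terms, fix $x_4,\dots,x_n$. Then $\pi_1\pi_3\pi_2^\perp\Psi=f(x_2)$ and $\pi_1\pi_2\pi_3^\perp\Psi=f(x_3)$ with the same function $f$. The operator $\mathsf w$ on $L^2(Q)$ with kernel $w$ has norm at most $3$. Commuting the projections, we find
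\[
\av{\Xi_2,G_1\Xi_3}=\int\av{\mathsf wf,G\mathsf wf}\,dx_4\cdots dx_n\lesssim l^2\,l^{-6}\n{\pi_2^\perp\Psi}^2\lesssim l^{-2}d^2.
\]
So the fourth term is at least $-Cl^{-1}d^2-C((n-1)l^3R)^{-1/2}d$.

After multiplication by $(n-1)/N$, the errors containing $d$ are bounded by
\[
Cc_0\theta\hbar^2d^2+C\hbar d\Big(\la\frac{n-1}{Nl^3}\Big)^{1/2}.
\]
Take $c_0$ small and apply Young's inequality.
\end{proof}

\begin{lemma}\label{lem:rep}
There are $L_0,c_1>0$ such that, for $l\geq L_0R$ and for every $n$ and $\Psi$ as above,
\begin{equation}\label{eq:rep}
\hbar^2d^2+\frac{n-1}N\av{W_N(x_1-x_2)}_\Psi\geq c_1\min\Big\{\frac{n-1}{Nl^3},\rho_*\Big\}.
\end{equation}
Consequently, for $l\geq l_0:=\rho_*^{-1/3}$,
\begin{equation}\label{eq:pairs}
N^{-2}\#\{(i,j):i\neq j,\ |x_i-x_j|\leq l\}\lesssim l^3(K+\Omega_W).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:rep} is an energy per particle. Put $n(l)=\lfloor c_0N\hbar^2l\rfloor$, which is at least $64$ since $\la$ is small. Keep $\min\{n,n(l)\}$ variables, freeze the others, and apply Lemma \ref{lem:cell} with $F=\theta=1$. For large $L_0$, the energy per particle is at least
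\begin{equation}\label{eq:rep1}
\frac{\min\{n,n(l)\}-1}{2Nl^3}.
\end{equation}
This proves \eqref{eq:rep} when $n\leq n(l)$.

Otherwise, divide $Q$ into cubes of side $l'=2^{-k}l$, where $k\geq0$ is the first integer for which $\bar n:=8^{-k}n\leq n(l')$ or $l'<2L_0R$. Then $\bar n\geq8$ and $l'\geq L_0R$. In any configuration, at least half of the particles lie in subcubes containing at least $\bar n/2$ particles. Discard the interaction between different subcubes and use \eqref{eq:rep1} in each. This gives the lower bound $c\min\{\bar n,n(l')\}/(Nl'^3)$, which implies \eqref{eq:rep} under either stopping condition.

For \eqref{eq:pairs}, apply \eqref{eq:rep} on a grid of side $2l$, where the minimum is attained by its first entry. Then average over translations of the grid.
\end{proof}

For $0<a\leq1$, define
\[
\tau_i=\min\{s_i/a,1\},\qquad T_a^W=\frac1{N^2}\sum_{i\neq j}\tau_iW_N(x_i-x_j).
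\]
Given a grid of side $\ell$ and a measure $\mu$, let $\mu^\ell$ be the function equal to $\mu(Q)/|Q|$ on each cube $Q$ of the grid.

\begin{proposition}\label{prop:box}
Let $\theta,a\in(0,1]$, and let $1\leq F\leq3$ be Lipschitz. There is a length $\ell\simeq\hbar$, independent of $a$, $F$ and $t$, such that
\begin{equation}\label{eq:box}
\theta K+\cF_W[F]+Cr\geq\tfrac12T_a^W+c\n{\mu_N^\ell-\rho}_2^2.
\end{equation}
Let $\mathcal S$ be any union of cubes of this grid, and let $\Omega_{W,\mathcal S}$ be the part of $\Omega_W$ coming from pairs in a common cube of $\mathcal S$. Then the left side of \eqref{eq:box} is also at least $\frac12\Omega_{W,\mathcal S}-C\mu_N(\mathcal S)$.
\end{proposition}

\begin{proof}
Set $m_0=1+48\n{\rho}_{L^\infty_{t,x}}/(\theta c_1)$, and define $\ell$ by $m_0\ell^2=c_0\theta\hbar^2/2$. By \eqref{eq:rel}, both $(N\ell^3)^{-1}$ and $(\rho_*\ell^3)^{-1}$ are $O(\hbar^3)$.

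Write $W_{ij}=W_N(x_i-x_j)$. Since $w_{ij}-\frac12\tau_iW_{ij}\geq\frac12W_{ij}\geq0$, we may discard pairs in different cubes. Fix an assignment of the particles to cubes. Consider a cube $Q$ containing $n$ particles, freeze all other variables, and normalize the resulting function $\Psi$. With $m=n/(N\ell^3)$, the contribution of $Q$ to $\theta K+\cF_W[F]-\frac12T_a^W$ is $\ell^3I_Q$, where
\[
I_Q=m\Big[\theta\hbar^2d^2+\frac{n-1}N\av{w_{12}-\tfrac12\tau_1W_{12}}_\Psi-2\av{(F\rho)(x_1)}_\Psi\Big]+(F\rho^2)_Q.
\]
We claim that
\begin{equation}\label{eq:IQ}
I_Q\geq c\big((m-\rho)^2\big)_Q-Crm.
\end{equation}
This is clear for $n=0$. If $m\geq m_0$, Lemma \ref{lem:rep} bounds the bracket from below by $\theta c_1m/8$, and \eqref{eq:IQ} follows.

Suppose that $m<m_0$. Integrating in $x_2$ and then in $x_1$, we have
\begin{align*}
\tfrac12\av{\tau_1W_{12}}_\Psi&\leq\av{w_{12}}_{\Psi'}+a^{-1}\av{s_1W_{12}}_{\pi_1\pi_2\Psi}\\
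&\leq\av{w_{12}}_{\Psi'}+a^{-1}\ell^{-3}\big(\la+(\rho_*\ell^3)^{-1}\big).
\end{align*}
Since $F\rho$ is Lipschitz,
\[
|\av{(F\rho)(x_1)}_\Psi-(F\rho)_Q|\leq C\ell\n{\pi_1^\perp\Psi}\leq\tfrac\theta4\hbar^2d^2+C\hbar^2.
\]
Lemma \ref{lem:cell}, with $\theta/2$ in place of $\theta$, now bounds the bracket from below by $m(F)_Q-2(F\rho)_Q-Cr$. The same bound holds for $n=1$, since then $m\lesssim r$. Hence $I_Q\geq(F(m-\rho)^2)_Q-Crm$, which proves \eqref{eq:IQ}.

Summation over the cubes gives \eqref{eq:box}, because $\sum_Q\ell^3m=1$. For the last assertion, use \eqref{eq:IQ} outside $\mathcal S$. Inside $\mathcal S$, keep $\frac12W_{12}$ and use $F\rho\leq C$.
\end{proof}

For $W=\om$ and for $W=|V|$ (after normalization), we may thus fix $C_W$ and $\ell\simeq\hbar$ so that
\begin{equation}\label{eq:G}
\cG_W:=K+\cF_W+C_Wr\geq\tfrac12K+c\cB+r,\qquad \cB:=\n{\mu_N^\ell-\rho}_2^2,
\end{equation}
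and
\begin{equation}\label{eq:GS}
\Omega_W\leq\cG_W+C,\qquad \Omega_{W,\mathcal S}\lesssim\cG_W+\mu_N(\mathcal S).
\end{equation}
We abbreviate $\cG=\cG_\om$ and $T_a=T_a^\om$. If $F$ is bounded and Lipschitz, then \eqref{eq:box} with the weights $2\pm F/(1+\n{F}_\infty)$ gives
\begin{equation}\label{eq:weight}
\pm\cF_\om[F]\leq C_F\,\cG.
\end{equation}

\section{Functional Inequalities}\label{sec:func}

\subsection{The Sign-Changing $\delta$-Type Potential}
The interaction energy of the crowded particles is
\[
P_a=\frac1N\sum_in_i1_{\{s_i\geq a\}}.
\]
From the definitions and \eqref{eq:box},
\begin{equation}\label{eq:T}
T_1\leq aT_a+P_a,\qquad P_a\leq T_a\leq2\cG+C_ar.
\end{equation}
Note that the factor $2$ does not depend on $a$.

\begin{lemma}\label{lem:zero}
Let $U\in\{V,|V|\}$, $Z=U-(\int U)\om$ and $|F|\leq1$. Put $Z_i=N^{-1}\sum_{j\neq i}F(x_j)Z_N(x_i-x_j)$. For $\theta>0$ and a Lipschitz, piecewise $C^1$ function $\chi:[0,\infty)\to[0,1]$,
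\begin{equation}\label{eq:ibp}
\pm\frac1N\sum_i\chi(s_i)Z_i\leq\theta K+\frac CN\sum_in_is_i\big(|\chi'(s_i)|+\theta^{-1}\chi(s_i)^2\big).
\end{equation}
Moreover, $\pm\Omega_Z[F]\lesssim\cG$, and for every $\theta>0$ there is $a>0$ such that
\begin{equation}\label{eq:Z}
\pm\Omega_Z\leq\theta\cG+C_\theta(P_a+r).
\end{equation}
\end{lemma}

\begin{proof}
We first write $Z=\dv Y$ with $|Y|\lesssim\om$. Fix a smooth radial probability density $\sigma$ supported in the unit ball. The function $U-(\int U)\sigma$ is bounded, compactly supported and of mean zero. By Bogovski\u\i's theorem \cite[Section III.3]{Ga}, it is the divergence of a compactly supported field in $W^{1,4}\subset L^\infty$. The function $\sigma-\om$ is the divergence of $\frac{x}{4\pi|x|^3}\int_{|y|<|x|}(\sigma-\om)\,dy$, which is $O(\om)$.

Hence $Z_i=R\dv_{x_i}Y_i$ with $|Y_i|\lesssim n_i$. Since $|\nabla_{x_i}s_i|\leq s_i/R$, integration by parts gives
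\[
|\av{\chi(s_i)Z_i}_\psi|\lesssim\int n_is_i|\chi'(s_i)||\psi|^2+R\int n_i\chi(s_i)|\psi|\big|\nabla_{x_i}|\psi|\big|.
\]
As $R^2\hbar^{-2}n_i^2=n_is_i$, this proves \eqref{eq:ibp}.

Take $\chi(s)=(1+s)^{-1}$, and bound the remaining part by $|(1-\chi(s_i))Z_i|\lesssim n_i\min\{s_i,1\}$. We get $\pm\Omega_Z[F]\leq\theta K+C_\theta T_1$. The other assertions follow from \eqref{eq:G} and \eqref{eq:T}, on choosing $a$ small after $\theta$.
\end{proof}

\subsection{The Coulomb Potential}
Write $\n{f}_c^2=\iint V_c(x-y)f(x)f(y)$, which is a multiple of $\n{f}_{\dot H^{-1}}^2$. With $\sigma$ as above, put $\sigma_\delta=\delta^{-3}\sigma(\cdot/\delta)$ and $\cD_\delta=\n{\sigma_\delta*\nu}_c^2$. Note that $0\leq\cD_\delta\leq C_\delta$.

\begin{lemma}\label{lem:coul}
Let $W\in\{\om,|V|\}$ and $\theta>0$. If $\delta$, and then $c_*$, are small enough, then
\begin{equation}\label{eq:coul}
\tfrac12\cD_\delta-Cr\leq\cF_c\leq\theta\cG_W+2\cD_\delta+Cr.
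\end{equation}
Moreover, for Lipschitz $f\in L^2$,
\begin{equation}\label{eq:test}
\Big|\int f\,d\nu\Big|\leq\n{f}_2\cB^{1/2}+C\hbar\n{\nabla f}_\infty,\qquad
\Big|\int V_c*\rho\,d\nu\Big|^2\lesssim\cF_c+Cr.
\end{equation}
\end{lemma}

\begin{proof}
By Newton's theorem, $k=V_c-\sigma_\ell*\sigma_\ell*V_c$ satisfies $0\leq k\leq V_c1_{\{|x|\leq2\ell\}}$. Since $\n{k*\rho}_\infty\lesssim\ell^2$ and $(N\ell)^{-1}\lesssim r$,
\begin{equation}\label{eq:smear}
\cF_c=\n{\sigma_\ell*\nu}_c^2+\frac1{N^2}\sum_{i\neq j}k(x_i-x_j)+O(r).
\end{equation}
Also
\[
\n{\sigma_\delta*\nu}_c\leq\n{\sigma_\delta*\sigma_\ell*\nu}_c+C_\delta\ell\leq\n{\sigma_\ell*\nu}_c+C_\delta\ell.
\]
This proves the lower bound in \eqref{eq:coul}. The two estimates \eqref{eq:test} follow on replacing $\nu$ by $\mu_N^\ell-\rho$ and by $\sigma_\ell*\nu$, respectively.

For the upper bound, use Hardy's inequality at distances below $l_0=\hbar^2E_*^{-2/3}$, and \eqref{eq:pairs} on dyadic shells above $l_0$. With \eqref{eq:GS}, this gives
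\[
\frac1{N^2}\sum_{i\neq j}k(x_i-x_j)\leq4E_*^{-2/3}K+C\ell^2(K+\Omega_W)\leq\tfrac\theta2\cG_W+Cr.
\]
Next, transport along segments inside each cube gives $\mu_N-\mu_N^\ell=\dv\mathbf m$, with $|\mathbf m|(Q)\lesssim\ell\mu_N(Q)$. Thus $\n{\sigma_l*\mathbf m}_2\lesssim\ell\n{\mu_N^\ell}_2$ for $l\geq\ell$. Since $|\widehat\sigma(\ell\xi)-\widehat\sigma(\delta\xi)|\lesssim\delta|\xi|$, we obtain
\[
\n{(\sigma_\ell-\sigma_\delta)*\nu}_c\lesssim\delta\n{\mu_N^\ell-\rho}_2+\ell\n{\mu_N^\ell}_2\lesssim\delta\cB^{1/2}+\ell.
\]
So $\n{\sigma_\ell*\nu}_c^2\leq2\cD_\delta+C\delta^2\cB+Cr$, and \eqref{eq:G} completes the proof.
\end{proof}

We use Serfaty's commutator inequality \cite{Se} in the form of \cite[Theorem 1.1]{RS}. For a bounded probability density $\rho$ on $\R^3$ with $N\n{\rho}_\infty>1$, a Lipschitz field $u$, and distinct points $x_1,\dots,x_N$,
\begin{equation}\label{eq:serfaty}
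|\widetilde\cF_c|\leq C\n{\nabla u}_\infty\big(\cF_c+C\n{\rho}_\infty^{1/3}N^{-2/3}\big).
\end{equation}
In our range $N$ is large and $N^{-2/3}\leq r$.

\subsection{Coercivity up to Crowded Configurations}

\begin{proposition}\label{prop:coer}
There are positive constants $a,\delta,M,C_1,C_*$ with the following property. Put $P=P_a$, $\cD=\cD_\delta$, and
\begin{gather*}
\cN=\cG+\cD+\cQ,\qquad \cA=\cH+(2|\kappa|+1)\cD+C_1r,\\
\cM^+=K+\cF_{|V|}+\cF_c+\cQ+C_*r.
\end{gather*}
Then
\begin{gather}
\cA+MP\geq\tfrac12K+c\cN,\label{eq:coer}\\
\cM^+\geq\cG_{|V|},\qquad \cN\lesssim\cM^++P,\label{eq:Mplus}\\
\pm\cF_V,\ \pm\cF_{|V|},\ \pm\cF_c,\ P\ \lesssim\ \cN.\label{eq:upper}
\end{gather}
Furthermore, every symmetric $H^1$ solution of \eqref{eq:schr} satisfies
\begin{equation}\label{eq:gron}
\sup_{t\in[0,T_0]}\av{\cN(t)}_{\psi(t)}\lesssim\av{\cN(0)}_{\psi(0)}+N\sup_{t\in[0,T_0]}\av{P}_{\psi(t)}.
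\end{equation}
\end{proposition}

\begin{proof}
For $U\in\{V,|V|\}$ we have $\cF_U=(\int U)\cF_\om+\Omega_Z$. Since $\int U>0$, Proposition \ref{prop:box} with small $\theta$ gives
\[
\tfrac12K+\Big(\int U\Big)\cF_\om+Cr\geq c'\cG.
\]
Apply \eqref{eq:Z} and \eqref{eq:coul} with $\theta=c'/(2+2|\kappa|)$. This fixes $a,\delta,M$, and gives \eqref{eq:coer} as well as $\cG\lesssim\cG_{|V|}+P$. The lower bound in \eqref{eq:coul} then gives \eqref{eq:Mplus}. The bounds \eqref{eq:upper} follow from \eqref{eq:weight}, \eqref{eq:T}, and Lemmas \ref{lem:zero} and \ref{lem:coul}.

We turn to \eqref{eq:gron}. By \eqref{eq:q} and Cauchy--Schwarz, the first two lines of \eqref{eq:evol} are at most $C\av{K+\cQ+\hbar^2}$. We have
\[
\pm\cF_V[\dv u]=\pm\big(b_0\cF_\om[\dv u]+\Omega_{V-b_0\om}[\dv u]\big)\lesssim\cG,
\]
and $\pm\widetilde\cF_c\lesssim\cN$ by \eqref{eq:serfaty}. Since $s_1\leq N$, symmetry gives
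\[
|EP|\lesssim R\int n_1|\psi|\big|\nabla_{x_1}|\psi|\big|\lesssim\av{K+n_1s_1}\leq\av{K+T_1+NP}.
\]

It remains to differentiate $\cD$. Let $X=\nabla V_c*\sigma_\delta*\sigma_\delta*\nu$. The continuity equations for $\rho$ and $|\psi|^2$ give
\[
\frac d{dt}\av{\cD}=2\Big\langle\int u\cdot X\,d\nu\Big\rangle+2\operatorname{Re}\av{X(x_1)\psi,D_1\psi}.
\]
As $\n{X}_{L^2\cap W^{1,\infty}}\leq C_\delta\cD^{1/2}$, estimate \eqref{eq:test} bounds this by $C\av{\cN}$. Altogether, $\frac d{dt}\av{\cA}\lesssim\av{\cN}+N\av{P}$. Integrate in time, use \eqref{eq:coer} and \eqref{eq:upper}, and apply Gronwall's inequality.
\end{proof}

With this choice of $C_*$, we have $\ve=\av{\cM^+(0)}_{\psi(0)}\geq r$.

\section{Metastability of the Uncrowded States}\label{sec:meta}
We now control the last term of \eqref{eq:gron}. Define $L$ and $E$ by
\[
\log L=1+60\sqrt{\la/a}\,\log N,\qquad E=\frac{aE_*}{32L^2}=cE_*N^{-C\sqrt\la}.
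\]
The threshold $E$ is as large as we wish when $c_*$ is small. If $\beta<2/3$, then $\la^2\leq N^{3\beta-2}$ by \eqref{eq:rel}, so $L$ is bounded and $E\simeq E_*$. If $\beta=2/3$, then $L$ is bounded by assumption. If $\beta>2/3$, then $E=c\la^{-2}N^{3\beta-2-C\sqrt\la}\geq c\la^{-2}$.

\begin{lemma}[Tunnelling estimate]\label{lem:agmon}
Let $A=K+U$ be self-adjoint on $L^2(\R^{3N})$ with form domain $H^1$, where $U$ is a real multiplication operator. If $A\geq\frac12K$, then
\[
\n{P\,1_{\{A\leq E\}}}\leq\sqrt2\,N^{-7}.
\]
The same holds with $K_0$ in place of $K$.
\end{lemma}

\begin{proof}
Put
\[
\xi(x)=\log\Big(1+\frac{LR}{R+|x|}\Big),\qquad
f=\Big(\sum_{j\geq2}\xi(x_1-x_j)^2\Big)^{1/2},\qquad
\Sigma=\sum_{j\geq2}|x_1-x_j|^{-2}.
\]
The function $f$ is bounded and Lipschitz. We have $|\nabla\xi|\leq|x|^{-1}$ and $\xi\leq LR/|x|$. By concavity of the logarithm,
\[
\xi(x)^2\geq(\log L)^2(1+|x|/R)^{-2}\geq(\log L)^2\om(x/R).
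\]
Using Cauchy--Schwarz for the derivative in $x_1$, we deduce
\begin{equation}\label{eq:f}
\sum_i|\nabla_{x_i}f|^2\leq2\Sigma,\qquad (\log L)^2\frac{s_1}\la\leq f^2\leq L^2R^2\Sigma.
\end{equation}
Hardy's inequality in $x_2,\dots,x_N$ gives $K\geq\hbar^2\Sigma/(4N)$. With $g=f/6$, it follows that
\[
A-\frac{\hbar^2}N\sum_i|\nabla_{x_i}g|^2\geq Y:=\frac{\hbar^2\Sigma}{16N}.
\]
On $\{Y\leq2E\}$, \eqref{eq:f} and \eqref{eq:rel} give $g\leq g_0:=\frac16\sqrt{a/\la}$. On $\{s_1\geq a\}$, \eqref{eq:f} gives $g\geq g_0\log L$.

Let $\Pi=1_{\{A\leq E\}}$ and $\Gamma=\n{e^g\Pi}<\infty$. If $\phi$ is a unit vector in the range of $\Pi$, then $A\phi$ lies in that range and has norm at most $E$. Hence
\begin{align*}
\Gamma^2E&\geq\operatorname{Re}\av{e^g\phi,e^gA\phi}
=\Big\langle A-\frac{\hbar^2}N\sum_i|\nabla_{x_i}g|^2\Big\rangle_{e^g\phi}\\
&\geq\av{Y}_{e^g\phi}\geq2E\big(\n{e^g\phi}^2-e^{2g_0}\big).
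\end{align*}
Taking the supremum over $\phi$ yields $\Gamma^2\leq2e^{2g_0}$. Therefore
\[
\n{1_{\{s_1\geq a\}}\Pi}\leq\sqrt2\,e^{-g_0(\log L-1)}=\sqrt2\,N^{-10}.
\]
The same bound holds for each $s_i$, and $n_i\leq R^{-3}\leq N^3$.
\end{proof}

We introduce the penalized Hamiltonian
\[
\widehat H=\frac2NH+MP+C_2.
\]
The operators $\cF_V-\Omega_V$, $\cF_c-\Omega_c$, $\cD$ and $\cQ$ are bounded, and $K\leq2K_0+C$. So \eqref{eq:coer}, with $K_0$ in place of $K$, allows us to fix $C_2$ such that
\begin{equation}\label{eq:Hhat}
\widehat H\geq\tfrac12K_0+c\cN+1.
\end{equation}

\begin{proposition}\label{prop:split}
We have $\psi=\psi^g+\psi^b$, where $\psi^g$ and $\psi^b$ are symmetric solutions of \eqref{eq:schr} and
\[
\sup_{t\in[0,T_0]}\av{\cN(t)}_{\psi^g(t)}\lesssim\ve,\qquad
\n{\psi^b}^2\lesssim\frac\ve E,\qquad
\av{\cM^+(0)}_{\psi^b(0)}\lesssim\ve.
\]
\end{proposition}

\begin{proof}
We first work at $t=0$. Let $\phi=1_{\{\cM^+\leq E\}}\psi(0)$. Both $\phi$ and $\psi(0)-\phi$ have $\cM^+$-energy at most $\ve$, and $\n{\psi(0)-\phi}^2\leq\ve/E$. Lemma \ref{lem:agmon} applies to $\cM^+$, so \eqref{eq:Mplus} gives
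\begin{equation}\label{eq:phi}
\av{\cN}_\phi\lesssim\ve+N^{-7}\lesssim\ve.
\end{equation}

Next, let $\phi'=1_{\{\widehat H>E\}}\phi$. We decompose
\[
\widehat H=(K+\cF_V+\kappa\cF_c+MP)+B+e_0,
\]
where $e_0=O(1)$ is a number and
\[
B=\frac1N\sum_i\big(u(x_i)\cdot D_i+D_i\cdot u(x_i)\big)+\int(|u|^2+2b_0\rho+2\kappa V_c*\rho)\,d\nu.
\]
By \eqref{eq:test}, $\n{B\phi}^2\lesssim\av{\cN}_\phi\lesssim\ve$. The operator in parentheses lies between $\pm C\cN$. Thus
\[
\av{\widehat H}_{\phi'}=\av{\phi',\widehat H\phi}\leq C\ve^{1/2}\big(\av{\cN}_{\phi'}^{1/2}+\n{\phi'}\big)+|e_0|\n{\phi'}^2.
\]
For $E\geq2|e_0|$, this and \eqref{eq:Hhat} imply $\av{\cN}_{\phi'}+E\n{\phi'}^2\lesssim\ve$. Let $\psi^g$ be the solution with data $\phi-\phi'$, and put $\psi^b=\psi-\psi^g$. Since $\cM^+\lesssim\cN$, the bounds on $\psi^b$ follow. Also $\av{\cN(0)}_{\psi^g(0)}\lesssim\ve$.

Finally, the function $\psi^\sharp(t)=e^{-it(H+NMP/2)/\hbar}\psi^g(0)$ stays in the range of $1_{\{\widehat H\leq E\}}$. Lemma \ref{lem:agmon} and Duhamel's formula give
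\[
\n{\psi^g(t)-\psi^\sharp(t)}\leq\frac{NM}{2\hbar}\int_0^t\n{P\psi^\sharp(s)}\,ds\lesssim N^{-5}.
\]
As $\n{P}\leq N^3$, we obtain $N\av{P}_{\psi^g(t)}\lesssim N^{-1}\leq\ve$. Now apply \eqref{eq:gron} to $\psi^g$.
\end{proof}

\section{Quantitative Strong Convergence of Quantum Densities}\label{sec:strong}

\subsection{From the Energy to the Densities}

\begin{lemma}\label{lem:dens}
Let $W\in\{\om,|V|\}$, and let $\psi$ be symmetric and normalized, with $\ve':=\av{\cG_W}_\psi\lesssim1$. Then
\[
\n{\vr_\psi-\rho}_2^2+\n{J_\psi-\rho u}_1^2\lesssim\ve'.
\]
\end{lemma}

\begin{proof}
Write $\vr=\vr_\psi$. We have $\n{J_\psi-\rho u}_1\leq\av{K}^{1/2}+\n{u}_2\n{\vr-\rho}_2$. By Jensen's inequality, $\n{\vr^\ell-\rho}_2^2\leq\av{\cB}\lesssim\ve'$. So it suffices to estimate $\vr-\vr^\ell$.

For a cube $Q$ of side $l$, put $m_Q=\int_Q\vr$ and
\begin{gather*}
K_Q=\hbar^2\int_{x_1\in Q}\big|\nabla_{x_1}|\psi|\big|^2,\\
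e_Q=K_Q+\Big\langle\frac1{N^2}\sum_{i\neq j,\ x_i,x_j\in Q}W_N(x_i-x_j)\Big\rangle+\rho_*^{-1}\int_Q\vr^3.
\end{gather*}
The quantity $e_Q$ is superadditive over disjoint subcubes. For $f=\sqrt\vr$ we have $\hbar^2\int_Q|\nabla f|^2\leq K_Q$. The Sobolev and Poincar\'e inequalities give
\begin{gather}
\int_Q|f-(f)_Q|^4\lesssim\min\big\{l\hbar^{-4}K_Q^2,\ m_Q^{1/2}\hbar^{-3}K_Q^{3/2}\big\},\label{eq:PS}\\
\rho_*^{-1}\int_{\R^3}\vr^3\lesssim E_*^{-2}\av{K}^3\lesssim\ve'.\label{eq:L3}
\end{gather}

Call $Q$ heavy if $m_Q>4/N$, and light otherwise. We claim that a heavy cube of side at least $L_0R$ satisfies
\begin{equation}\label{eq:heavy}
m_Q^2/|Q|\lesssim e_Q.
\end{equation}
If $m_Q\geq\rho_*|Q|$, this follows from the last term of $e_Q$. Otherwise put $z=Nm_Q/4>1$, and let $n$ be the number of particles in $Q$. By Lemma \ref{lem:rep},
\[
N^2|Q|e_Q\gtrsim\av{n\min\{n-1,N|Q|\rho_*\}}\geq\av{z(n-z-1)}\geq2z^2,
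\]
which proves the claim.

Starting from a grid cube $Q_0$, subdivide dyadically every heavy cube of side at least $2L_0R$. Each terminal cube is light or has side below $2L_0R$. Since $N\hbar^6\geq1$, $R\leq\hbar^4$ and $K_Q\lesssim1$, estimate \eqref{eq:PS} gives $\int_Q\vr^2\lesssim m_Q^2/|Q|+K_Q$ on terminal cubes.

The minimal heavy cubes of the subdivision are disjoint, and they include all heavy terminal cubes. Assign each light terminal cube $Q\neq Q_0$ to a minimal heavy cube $Q'$ contained in its parent. At most eight cubes of each size are assigned to a given $Q'$, and each has volume at least $|Q'|/8$. Their contributions $m_Q^2/|Q|$ thus sum to at most $CN^{-2}/|Q'|\lesssim m_{Q'}^2/|Q'|$. If $Q_0$ itself is light, then $m_{Q_0}^2/|Q_0|\leq m_{Q_0}$. By \eqref{eq:heavy}, in all cases
\begin{equation}\label{eq:LT}
\int_{Q_0}\vr^2\lesssim e_{Q_0}+m_{Q_0}.
\end{equation}

Let $\mathcal S$ be the union of the grid cubes with $K_Q>\ell^3$ or $(\vr)_Q>\n{\rho}_\infty+1$. Then $|\mathcal S|\lesssim\ve'$, and
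\[
\int_{\mathcal S}\vr\leq\n{\rho}_\infty|\mathcal S|+|\mathcal S|^{1/2}\n{\vr^\ell-\rho}_2\lesssim\ve'.
\]
By \eqref{eq:LT}, \eqref{eq:GS} and \eqref{eq:L3}, we get $\int_{\mathcal S}|\vr-\vr^\ell|^2\leq\int_{\mathcal S}\vr^2\lesssim\ve'$. On every other grid cube,
\[
\int_Q|\vr-\vr^\ell|^2\leq\int_Q|f^2-(f)_Q^2|^2\lesssim(\vr)_Q\ell^2\hbar^{-2}K_Q+\ell\hbar^{-4}K_Q^2\lesssim K_Q.
\]
Summation completes the proof.
\end{proof}

\subsection{Control of the Discarded Component}

\begin{lemma}\label{lem:super}
If $V$ is superstable, then $\Omega_\om\lesssim\frac12K_0+\Omega_V$.
\end{lemma}

\begin{proof}
Let $L_1$ be a large constant, put $\bar s=e^{-L_1}/L_1$, and assume $\la\leq\bar s/L_1$. Define
\[
\eta(s)=\min\{1,L_1^{-1}\log_+(s/\bar s)\},\qquad \eta_i=\eta(s_i),
\]
and write $V_{ij}=V_N(x_i-x_j)$ and $\om_{ij}=\om_N(x_i-x_j)$. Estimate \eqref{eq:ibp} with $\chi=1-\eta^2$ gives
\begin{equation}\label{eq:low}
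\frac12K_0+\frac1{N^2}\sum_{i\neq j}(1-\eta_i^2)V_{ij}\geq\frac{b_0}N\sum_i(1-\eta_i^2)n_i-\frac C{L_1}\Omega_\om.
\end{equation}

We have $s_i\leq e^{|x_i-x_j|/R}(s_j+\la)$, so $|\eta_i-\eta_j|\leq C/L_1$ whenever $V_{ij}\neq0$. Also, $\sum_{i\neq j}\om(y_i-y_j)\lesssim\sum_Qn_Q^2$ for every configuration, by Schur's test. Keep particle $i$ independently with probability $\eta_i$, apply superstability to the points $x_i/R$ that remain, and take expectations. This yields
\begin{equation}\label{eq:high}
\frac1{N^2}\sum_{i\neq j}\eta_i^2V_{ij}\geq\frac c{N^2}\sum_{i\neq j}\eta_i\eta_j\om_{ij}-\frac{B_0\la\rho_*}N\sum_i\eta_i-\frac C{L_1}\Omega_\om.
\end{equation}
The middle term is at least $-C\Omega_\om/L_1$, because $\eta_i>0$ implies $n_i\geq\bar s\rho_*$.

A cube of side $R$ contains at most $1+Cs/\la$ particles with $s_j\leq s$. All such particles together therefore contribute at most $C(s+\la)$ to $s_i$. Hence, if $s_i\geq\bar s$, at least half of $s_i$ comes from particles with $s_j\geq cs_i$. These satisfy $\eta_j\geq\eta_i-C/L_1$. So the right side of \eqref{eq:high} is at least $cN^{-1}\sum_i\eta_i^2n_i-C\Omega_\om/L_1$. Add \eqref{eq:low} and take $L_1$ large.
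\end{proof}

\begin{lemma}\label{lem:prod}
In case $(c)$ of Theorem \ref{thm:main}, Proposition \ref{prop:split} holds with $\n{\psi^b}\lesssim R^2$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Here $E\simeq E_*\geq N^\gamma$. Let $\Lambda=N^{\gamma/4}/R$, and let $\mathsf P_\Lambda$ be a smooth radial Fourier cutoff to $|\xi|\leq\Lambda$ which equals one for $|\xi|\leq\Lambda/2$. Let $\vp'$ be $\mathsf P_\Lambda\vp$, normalized. Then $\n{\vp'}_\infty+\n{\hbar^2\Delta\vp'}_2\lesssim1$, while $\n{\vp-\vp'}_2$ and $\n{V_N-\mathsf P_\Lambda V_N}_\infty$ are $O(N^{-\infty})$.

Let $\widehat H_0$ be obtained from $\widehat H$ by dropping $MP$ and applying $\mathsf P_\Lambda$ to $V_N+\kappa V_c$. Let $\mathfrak X_k$ be the space of symmetric functions having at most $2k$ particles orthogonal to $\vp'$, and frequencies at most $(k+1)\Lambda$ in each variable. This is a truncation of the excitation space of \cite{LNSS}. We have $\widehat H_0\mathfrak X_k\subset\mathfrak X_{k+1}$. We claim that every unit vector $\Psi\in\mathfrak X_k$ satisfies
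\begin{gather}
\n{K_0\Psi}\lesssim_k1+\hbar^2\Lambda^2/N,\qquad \n{P\Psi}=O(N^{-\infty}),\label{eq:X1}\\
\Big\Vert\frac1{N^2}\sum_{i\neq j}w(x_i-x_j)\Psi\Big\Vert\lesssim_k\n{w}_1+(N^{-1}+N^{-2}\Lambda^{3/2})\n{w}_2.\label{eq:X2}
\end{gather}

Let $p$ be the projection onto $\vp'$, and insert $1=p+p^\perp$ on both sides of each variable. In second quantization, a block with $j$ factors $p$ contains $j$ creation or annihilation operators of $\vp'$. On $\mathfrak X_k$ it is thus bounded by $C_kN^{j/2}$ times its one- or two-body norm. For $w$, this norm is $O(\n{w}_1)$ if $j\geq3$, and $O(\n{w}_2)$ if $j=1,2$. If $j=0$, it is $O_k(\Lambda^{3/2}\n{w}_2)$ by Bernstein's inequality. For $-\hbar^2\Delta$, it is $O(1)$ if $j\geq1$ and $O_k(\hbar^2\Lambda^2)$ if $j=0$.

To bound $P\Psi$, write $\Psi$ as a sum of $O(N^{2k})$ orthogonal terms, in each of which all but at most $2k$ particles are independent with law $|\vp'|^2$. Conditioning on $x_i$, we find in each normalized term
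\[
\av{e^{s_i/\la}}\leq e^{2k+CNR^3}=e^{2k+C/(\la\rho_*)}.
\]
So $\{s_i\geq a\}$ has probability at most $C_ke^{-a/(2\la)}$. This proves the claim.

Now $\mathsf P_\Lambda V_c$ is bounded in $(L^1\cap L^2)+L^\infty$. By Newton's theorem and scaling, $V_c-\mathsf P_\Lambda V_c$ has norm $O(\Lambda^{-2})$ in $L^1$ and $O(\Lambda^{-1/2})$ in $L^2$. From \eqref{eq:X1}, \eqref{eq:X2} and \eqref{eq:rel}, we get
\begin{gather*}
\n{\widehat H_0\Psi}\lesssim_k1+\hbar^2\Lambda^2/N+\Lambda^3/N^2\lesssim N^{-\gamma/2}E,\\
\n{(\widehat H-\widehat H_0)\Psi}\lesssim_k\Lambda^{-2}(1+\Lambda^3/N^2)\lesssim R^2E.
\end{gather*}
With $\Pi^\perp=1_{\{\widehat H>E\}}$, it follows that every $\Psi\in\mathfrak X_k$ satisfies
\[
\n{\Pi^\perp\Psi}\leq E^{-1}\n{\Pi^\perp\widehat H\Psi}\leq\n{\Pi^\perp E^{-1}\widehat H_0\Psi}+C_kR^2\n{\Psi}.
\]
Iterating $\lceil4/\gamma\rceil$ times from $(\vp')^{\otimes N}$ gives $\n{\Pi^\perp\psi(0)}\lesssim R^2$.

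The exponential moment bound also shows that $\av{P}_{\psi(0)}=O(N^{-\infty})$. Hence \eqref{eq:phi} holds with $\phi=\psi(0)$. With this choice in the proof of Proposition \ref{prop:split}, we have $\psi^b(0)=\Pi^\perp\psi(0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\textbf{Part $(i)$.} Since $E$ is large, Proposition \ref{prop:split} gives $\n{\psi^b}\leq\frac12$. Put $\widetilde\psi=\psi^g/\n{\psi^g}$. Then $\n{\psi-\widetilde\psi}^2\leq4\n{\psi^b}^2\lesssim\ve$, and $\av{\cG}_{\widetilde\psi}\lesssim\ve$ on $[0,T_0]$. Lemma \ref{lem:dens} gives \eqref{eq:strong}. Estimate \eqref{eq:weak} follows from
\[
\n{\vr_\psi-\vr_{\widetilde\psi}}_1\leq2\n{\psi-\widetilde\psi},\qquad
\av{\min\{1,|D_1|^2\}}_\psi\leq2\av{K}_{\widetilde\psi}+2\n{\psi-\widetilde\psi}^2.
\]

\textbf{Part $(ii)$.} We have $0\leq\cG_{|V|}\lesssim\cN$. By Lemma \ref{lem:dens}, it therefore suffices to prove $\av{\cG_{|V|}(t)}_{\psi^b(t)}\lesssim\ve$. Lemma \ref{lem:coul} gives
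\begin{equation}\label{eq:Oc}
0\leq\Omega_c\leq\theta\cG_{|V|}+C_\theta
\end{equation}
for any fixed $\theta>0$. Hence $H/N\lesssim\cM^+(0)+1$, and conservation of energy gives $\av{H/N}_{\psi^b(t)}\leq C\ve$.

In cases $(a)$ and $(b)$ we have $\Omega_{|V|}\lesssim\frac12K_0+\Omega_V$, trivially or by Lemma \ref{lem:super}. Thus $\cG_{|V|}\lesssim K_0+\Omega_V+1$. With \eqref{eq:Oc} for small $\theta$, this gives $\cG_{|V|}\lesssim H/N+C$, and the required bound follows.

In case $(c)$ we use instead $|\Omega_V|\leq\Omega_{|V|}\lesssim R^{-3}$, which gives $\cG_{|V|}\lesssim H/N+CR^{-3}$. By Lemma \ref{lem:prod}, $R^{-3}\n{\psi^b}^2\lesssim R\leq\ve$. This completes the proof.
\end{proof}

\appendix

\section{Optimality of the Restriction on $N^{-\beta}\hbar^{-4}$}

\begin{proposition}\label{prop:sharp}
Let $(\rho,u)$ be a regular solution with $\sqrt{\rho(0)}\in H^1$ and $u(0)=\nabla S$. Suppose that $N\to\infty$ and $\Theta:=N^{-\beta}\hbar^{-4}\to\infty$. Then there are normalized factorized data with $\cM(0)\to0$ and $\n{\vr_{\psi(0)}-\rho(0)}_{L^2}\to\infty$.
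\end{proposition}

\begin{proof}
Fix $0\leq\zeta_0\in C_c^\infty(\R^3)$ with $\n{\zeta_0}_2=1$. Put
\[
l=R\Theta^{-1/2},\qquad m=\hbar^2R\,\Theta^{-1/8},\qquad \zeta=m^{1/2}l^{-3/2}\zeta_0(\cdot/l).
\]
Let $\psi(0)=\vp^{\otimes N}$, where $\vp$ is $(\sqrt{\rho(0)}+\zeta)e^{iS/\hbar}$, normalized. The normalizing factor tends to one, and $|\vp|^2=f+(1+o(1))\zeta^2$ with $f\to\rho(0)$ in $L^1\cap L^2$.

The modulated kinetic energy is $O(\hbar^2+m\hbar^2l^{-2})=O(\hbar^2+\Theta^{-1/8})$. The potential terms containing $\zeta^2$ are
\[
O\big(m^2R^{-3}+mR^{-3/2}+m^2l^{-1}+m\big).
\]
They tend to zero because $m^2R^{-3}=\Theta^{-5/4}$ and $m^2l^{-1}\leq\hbar^2R^{3/2}$. The remaining potential terms cancel in the limit. Thus $\cM(0)\to0$, whereas $\n{\zeta^2}_2^2\simeq m^2l^{-3}=\Theta^{1/4}\to\infty$.
\end{proof}

\end{document}
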